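\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,framed,xcolor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{demo}{\noindent\emph{\textbf{Proof:}}}{\hfill$\square$\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\step}[1]{\par\vspace{3mm}\noindent{\it $\bullet$ #1}\\}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}}
\newcounter{compte}
\newenvironment{enum2}{\begin{list}{\roman{compte})}{\usecounter{compte}
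\topsep=1mm \itemsep=0.2mm \leftmargin=5mm}}{\end{list}}
\numberwithin{equation}{section}
\colorlet{shadecolor}{white!93!black}

\begin{document}

\title{\bf Exponential decay for the wave equation with measurable damping in
unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burq and Joly proved that damped waves in $\RR^d$ decay exponentially under the
geometric control condition, if the metric is smooth and the damping is
uniformly continuous. We first prove the decay, in every dimension, for any
bounded measurable damping and any uniformly $\Cc^1$ metric, provided that the
control condition holds along approximate rays. For the flat metric, this
hypothesis is necessary and sufficient for the decay to be stable under
deformations of the damping. We then show that exact rays are not enough: in
every dimension $d\geq2$, there exist a metric arbitrarily $\Cc^2$-close to the
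flat one and a bounded damping for which geometric control holds and uniform
decay fails.

\vspace{3mm}

Nous \'etablissons la d\'ecroissance exponentielle des ondes dans $\RR^d$ pour
un amortissement mesurable born\'e qui contr\^ole les rayons approch\'es. Nous
montrons aussi que le contr\^ole des seuls rayons exacts ne suffit pas pour les
m\'etriques \`a d\'eriv\'ees secondes born\'ees.
\end{abstract}

\section{Introduction}

This article deals with waves in $\RR^d$ whose damping is only bounded and
measurable. For the flat Laplacian, our main theorem reads as follows.

\begin{theorem}\label{th-flat}
Let $\gamma\geq0$ be a bounded Borel function on $\RR^d$. Suppose that, for some
$L,c,\eps>0$,
$$\int_0^L\gamma(x(s))\,ds~\geq~c$$
for every unit vector $\theta$ and every $\Cc^1$ curve with
$|\dot x-\theta|\leq\eps$. Then there are $M,\lambda>0$ such that the solutions
of $\partial^2_{tt}u+\gamma(x)\partial_tu=\Delta u-u$ obey
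$$\|(u,\partial_tu)(t)\|_{H^1\times L^2}\leq
Me^{-\lambda t}\|(u,\partial_tu)(0)\|_{H^1\times L^2}\qquad(t\geq0)~.$$
\end{theorem}

In \cite{BJ}, Burq and Joly test $\gamma$ on straight segments and assume that
it is uniformly continuous. These two hypotheses together imply ours.

\subsection{The equation:}
Let $K(x)$ be a real symmetric matrix, Lipschitz in $x\in\RR^d$, bounded and
uniformly positive definite. We write $\Delta_K=\div(K(x)\nabla\cdot)$. A
\emph{damping} is a non-negative function $\gamma\in L^\infty(\RR^d)$. The
equation
$$\partial^2_{tt}u+\gamma(x)\partial_tu=\Delta_Ku-u$$
defines a semigroup $e^{At}$ on $X=H^1(\RR^d)\times L^2(\RR^d)$, where
$$A=\begin{pmatrix}0&Id\\ \Delta_K-Id&-\gamma\end{pmatrix}~,\qquad
D(A)=H^2(\RR^d)\times H^1(\RR^d)~.$$
It is a semigroup of contractions for the norm
$\|(u,v)\|_X^2=\|Bu\|^2+\|v\|^2$. Here $B=(Id-\Delta_K)^{1/2}$ and $\|\cdot\|$
is the $L^2$ norm. The question is whether there are $M,\lambda>0$ with
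\begin{equation}\label{decay}
\|e^{At}\|_{\Lc(X)}\leq Me^{-\lambda t}\qquad(t\geq0)~.
\end{equation}

\subsection{Rays and approximate rays:}
Suppose that $K$ is $\Cc^1$. Let $g(x,\xi)=\xi\cdot K(x)\xi$ and let
$H=(\partial_\xi g,-\partial_xg)$ be the Hamiltonian vector field. An
\emph{$\eps$-ray of length $T$} is a Lipschitz curve
$\rho=(x,\xi):[0,T]\to\RR^{2d}$ such that
$$|g(\rho)-1|\leq\eps\quad\text{and}\quad|\dot\rho-H(\rho)|\leq\eps
\quad\text{almost everywhere.}$$
A \emph{ray} is a $0$-ray. Since $\gamma$ is only defined almost everywhere, we
denote by $\gamma_r(x)$ its average on the ball $B(x,r)$ and we set
$$\langle\gamma\rangle_T(\rho)=
\liminf_{r\to0}\frac1T\int_0^T\gamma_r(x(t))\,dt~.$$
This is the usual mean value when $\gamma$ is continuous. We compare the
geometric control condition with a robust version of it.
\begin{itemize}
\item[] (GCC): for some $T,\alpha>0$, every ray of length $T$ has
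$\langle\gamma\rangle_T(\rho)\geq\alpha$.
\item[] (RGCC): for some $T,\alpha,\eps>0$, every $\eps$-ray of length $T$ has
$\langle\gamma\rangle_T(\rho)\geq\alpha$.
\end{itemize}

\head{Some previous works:}\\
For continuous dampings on compact manifolds, the sufficiency of (GCC) is due to
Rauch and Taylor \cite{RT} and to Bardos, Lebeau and Rauch \cite{BLR}. The
regularity of the metric was lowered to $\Cc^2$ by Burq \cite{Bu} and to $\Cc^1$
by Burq, Dehman and Le Rousseau \cite{BDLR}. In $\RR^d$, Burq and Joly
\cite[Theorem 1.2]{BJ} showed that (GCC) implies \eqref{decay} if all the
derivatives of $K$ are bounded and $\gamma$ is uniformly continuous. They
suggested that two derivatives of $K$ should be enough, and left open the case
of dampings which are not uniformly continuous.

The latter problem has been studied under structural assumptions on $\gamma$.
For the flat metric, Green \cite{Green} solved it in dimension one and Jaye and
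Sethi \cite{JS1} solved it for radial dampings. Green, Jaye and Mitkovski
\cite{GJM} obtained observation from any fixed neighbourhood of a set satisfying
(GCC). On smooth compact manifolds, Burq and G\'erard \cite{BG} conjectured that
a version of (GCC) based on averages over thin tubes is always sufficient. They
proved it for polygonal dampings on $\TT^2$, and Rouveyrol \cite{Rou} treated
polyhedral ones in higher dimension. More recently, Jaye and Sethi \cite{JS2}
proved the conjecture for $\gamma\in H^{1/2}\cap L^\infty(\TT^2)$, and Shin
\cite{Shin} studied dampings of one variable on product manifolds.

\head{Main results:}\\
Our first result requires neither regularity nor structure of the damping.

\begin{theorem}\label{th-main}
\begin{shaded}
Let $d\geq1$ and suppose that $\nabla K$ is bounded and uniformly continuous. If
the damping $\gamma\in L^\infty(\RR^d)$ satisfies {\rm(RGCC)}, then
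\eqref{decay} holds. The constants $M$ and $\lambda$ depend only on $K$, $T$,
$\alpha$, $\eps$ and a bound for $\|\gamma\|_\infty$.
\end{shaded}
\end{theorem}

If $K\in W^{2,\infty}$, Gronwall's lemma shows that an $\eps$-ray stays within
$\Oc(\eps)$ of a ray. For a uniformly continuous damping, (GCC) and (RGCC) are
then equivalent. Thus Theorem \ref{th-main} contains the theorem of Burq and
Joly and extends it to metrics with two bounded derivatives. Our second result
shows that, in this class of metrics, uniform continuity cannot simply be
deleted from their statement.

\begin{theorem}\label{th-contre}
\begin{shaded}
Let $d\geq2$ and $\delta>0$. There exist a metric $K$, with $\det K=1$ and
$\|K-Id\|_{W^{2,\infty}}\leq\delta$, and a damping $\gamma:\RR^d\to[0,1]$ such
that {\rm(GCC)} holds and
$$\|e^{At}\|_{\Lc(X)}=1\qquad\text{for all }t\geq0~.$$
One can require in addition either that $K$ and $\gamma$ are $\Cc^\infty$, or
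that they are periodic.
\end{shaded}
\end{theorem}

\head{Some extensions and applications:}
\begin{enum2}
\item Theorem \ref{th-flat} follows from Theorem \ref{th-main}. Indeed, its
hypothesis passes to $\gamma_r$ by translation, and then to Lipschitz curves by
approximation. This gives (RGCC) with $T=L/2$.
\item Let $\gamma_0\geq0$ be a bounded Borel function on $\RR$ whose integrals
on unit intervals are bounded below by a positive constant. Let
$f:\RR^d\to\RR$ be Lipschitz, with oscillation at least $2$ on every segment of
length $L$. By the area formula, Theorem \ref{th-flat} applies to
$\gamma=\gamma_0\circ f$. This covers the one-dimensional and radial cases
quoted above. The set $\{\gamma>0\}$ may be nowhere dense.
\item For the flat metric, (RGCC) is \emph{equivalent} to uniform decay for all
$\Cc^1$-small deformations of $\gamma$. Moreover, for a generic deformation of
any given damping, \eqref{decay} is equivalent to (GCC). See Section
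\ref{sect-appli}.
\item The periodic example of Theorem \ref{th-contre} descends to a torus, where
$\Delta_K$ is the Laplace--Beltrami operator of a $\Cc^{1,1}$ metric. Geodesics
are unique and uniformly damped, and yet uniform stabilisation fails.
\end{enum2}

\head{Remarks:}
\begin{enum2}
\item We do not settle whether (GCC) alone suffices when $d\geq2$ and \emph{all}
the derivatives of $K$ are bounded, even for $K=Id$. In Theorem
\ref{th-contre} the third derivatives are unbounded, so the conjecture of
\cite{BG}, stated for smooth metrics, is not disproved. Also, Theorem
\ref{th-main} does not contain the results of \cite{BG,Rou,JS2}: an $\eps$-ray
can avoid polygons which a ray touches alternately on its left and on its right.
\item The proof of Theorem \ref{th-main} uses an escape function which is
Lipschitz however rough $\gamma$ is. We obtain it as an infimum over curves, a
device familiar from weak KAM theory \cite{FS} and from the study of null sets
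\cite{ACP}. It is paired with a wave packet transform, as is customary for rough
metrics \cite{Tataru}. Here the packets are only a few wavelengths wide.
\item Theorem \ref{th-contre} rests on a solution of a Schr\"odinger equation on
the circle, with a real time-dependent potential, which vanishes on a set of
positive measure. Compare with the observability results of \cite{BZ} for
time-independent potentials. We transplant this solution to tubes whose width is
of the order of the square root of the wavelength. This is the critical scale
for $\Cc^2$ metrics, see \cite{SS}.
\end{enum2}

\section{Proof of Theorem \ref{th-main}}\label{sect-proof}

This section gives the plan of the proof. Its two main ingredients are
established in Sections \ref{sect-high} and \ref{sect-low}.

\step{First step: reduction to quasimodes.}
We start from the following classical criterion \cite{Ge,Pruss,Huang}.

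\begin{theorem}[Gearhart--Pr\"uss--Huang]\label{th-GPH}
A strongly continuous contraction semigroup $e^{At}$ on a Hilbert space
satisfies \eqref{decay} if and only if $(A-i\mu)^{-1}$ exists and is bounded
uniformly in $\mu\in\RR$.
\end{theorem}

\begin{lemma}\label{lem-quasi}
Let $\Gc$ be a set of dampings which is bounded in $L^\infty$. Estimate
\eqref{decay} holds with the same constants for all $\gamma\in\Gc$ if and only
if there are no sequences $\gamma^n\in\Gc$, $\mu_n\geq0$ and $u_n\in H^2$ with
\begin{equation}\label{quasi}
\|u_n\|=1~,\qquad\|(\Delta_K-1+\mu_n^2)u_n\|=o(1+\mu_n)~,\qquad
\int\gamma^n|u_n|^2\to0~.
\end{equation}
\end{lemma}
\begin{demo}
We apply Theorem \ref{th-GPH} to the Hilbert sum of the semigroups. The
generators are real, and $i\RR$ lies in the closure of their resolvent sets.
Hence uniform decay fails if and only if there are $\gamma^n\in\Gc$,
$\mu_n\geq0$ and $U_n\neq0$ with $\|(A_n-i\mu_n)U_n\|_X=o(\|U_n\|_X)$. If
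\eqref{quasi} holds, then $\liminf\mu_n\geq1$ and $U_n=(u_n/(i\mu_n),u_n)$ is
such a sequence.

Conversely, let $U_n=(f_n,v_n)$ be such a sequence, with $\|U_n\|_X=1$. We have
$\int\gamma^n|v_n|^2=-\Re\langle(A_n-i\mu_n)U_n,U_n\rangle_X\to0$. Therefore
$B(v_n-i\mu_nf_n)$ and $B^2f_n+i\mu_nv_n$ tend to $0$ in $L^2$. Setting
$w_n^\pm=v_n\pm iBf_n$, we get $(B\mp\mu_n)w_n^\pm\to0$. It follows that
$w_n^-\to0$, that $w_n^+-2v_n\to0$ and that $\|w_n^+\|\to\sqrt2$. The spectral
truncation $\Un_{[\mu_n-1,\mu_n+1]}(B)w_n^+$ differs from $w_n^+$ by $o(1)$.
After normalisation, it satisfies \eqref{quasi}.
\end{demo}

Until the end of Section \ref{sect-low}, $\Gc$ is the set of dampings which are
bounded by a given constant and satisfy (RGCC) with given $T$, $\alpha$ and
$\eps\leq1$. All constants are uniform on $\Gc$. We assume \eqref{quasi} and
look for a contradiction.

\step{Second step: control by the averaged damping.}
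The functions $g$ and $H$ are uniformly continuous where $\xi$ is bounded. So
there is $r_0>0$ such that, if $(x,\xi)$ is an $\eps/2$-ray and $|y|\leq r_0$,
then $(x+y,\xi)$ is an $\eps$-ray. By Fubini's theorem, for almost every $y$,
the point $x(t)+y$ is a Lebesgue point of $\gamma$ for almost every $t$. For
such $y$, (RGCC) reads $\int_0^T\gamma(x(t)+y)dt\geq\alpha T$. Averaging in $y$
gives
\begin{equation}\label{unif}
\int_0^T\gamma_r(x(t))\,dt\geq\alpha T\qquad
\text{for all $r\leq r_0$ and all $\eps/2$-rays.}
\end{equation}

\step{Third step: averaging at the scale of the wavelength.}
The next statement is proved in Section \ref{sect-low}. It uses no geometric
assumption.

\begin{prop}\label{prop-moy}
Assume \eqref{quasi}, and let $\ell_n>0$ be such that $\ell_n(1+\mu_n)$ is
bounded. Then $\int\gamma^n_{\ell_n}|u_n|^2\to0$.
\end{prop}

After extraction of a subsequence, one of two cases occurs.
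\begin{itemize}
\item[$\rightarrow$] {\bf High frequencies:} $\mu_n\to+\infty$. In Section
\ref{sect-high}, we contradict Proposition \ref{prop-moy} with $\ell_n=N/\mu_n$,
where $N$ is large and fixed.
\item[$\rightarrow$] {\bf Low frequencies:} $(\mu_n)$ is bounded. In Section
\ref{sect-low}, we contradict it with $\ell_n$ equal to a large constant.
\end{itemize}
Together with Lemma \ref{lem-quasi}, this proves Theorem \ref{th-main}.

\section{Proof of Theorem \ref{th-main}: high frequencies}\label{sect-high}

We measure the distance to the energy surface by $q=(g-1)^2/(g+1)$.

\begin{lemma}\label{lem-fuite}
There is $\Lambda>0$ with the following property. For all $\gamma\in\Gc$ and
$r\leq r_0$, there is a $\Lambda$-Lipschitz function
$a:\RR^{2d}\to[-\Lambda,0]$ such that
\begin{equation}\label{fuite}
H\cdot\nabla a+\gamma_r+\Lambda q~\geq~\alpha/2\qquad\text{almost everywhere.}
\end{equation}
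\end{lemma}
\begin{demo}
We first claim that, if $\delta\in(0,1)$ is small enough, every Lipschitz curve
$\rho=(x,\xi)$ satisfies
\begin{equation}\label{L1}
\int_0^T\big(|\dot\rho-H(\rho)|+q(\rho)\big)dt\leq\delta^2
\quad\Longrightarrow\quad\int_0^T\gamma_r(x(t))\,dt\geq\frac{\alpha T}2~.
\end{equation}
Extend $\rho$ to $\RR$ by integral curves of $H$, using Peano's theorem. The
function $e=|\dot\rho-H(\rho)|$ then has $\int_\RR e\leq\delta^2$. Since
$\log(1+g)$ is globally Lipschitz and $H\cdot\nabla g=0$, the function
$\log(1+g(\rho))$ varies by $\Oc(\delta^2)$. As $q(\rho)\leq\delta^2/T$ at some
time, we have $g(\rho)=1+\Oc(\delta)$ at all times.

Let $\Omega$ be the union of the bounded open intervals $I$ with
$\int_Ie>\delta|I|$. The maximal inequality gives $|\Omega|\leq2\delta$, and
$e\leq\delta$ almost everywhere outside $\Omega$. Each component $J$ of $\Omega$
satisfies $\int_Je\leq\delta|J|$, since otherwise it could be enlarged. On each
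$J$, replace $\rho$ by the affine map with the same end values. The new velocity
is within $\delta$ of the mean of $H(\rho)$ on $J$, and $\rho(J)$ has diameter
$\Oc(\delta)$. By uniform continuity of $H$, the new curve is an $\eps/2$-ray if
$\delta$ is small. It coincides with $\rho$ outside $\Omega$. Thus \eqref{unif}
gives $\int_0^T\gamma_r(x(t))dt\geq\alpha T-2\delta\|\gamma\|_\infty$, and the
claim follows.

Now set $\Lambda=\alpha T/(2\delta^2)$ and
$$\Lc(\rho,v)=\gamma_r(x)-\frac\alpha2+\Lambda|v-H(\rho)|+\Lambda q(\rho)~,
\qquad a(\rho_0)=\inf\int_0^s\Lc(\rho,\dot\rho)\,dt~.$$
The infimum is over all $s\geq0$ and all Lipschitz curves starting at $\rho_0$.
By \eqref{L1}, the integral of $\Lc$ over any time interval of length $T$ is
non-negative. Hence $-\alpha T/2\leq a\leq0$. Concatenation with a segment gives
$$a(\rho)\leq\int_0^s\Lc(\rho+tv,v)\,dt+a(\rho+sv)~.$$
Taking $v=(\rho'-\rho)/s$ and $s\to0$, we get
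$a(\rho)\leq a(\rho')+\Lambda|\rho'-\rho|$. Taking $v=H(\rho)$, dividing by $s$
and letting $s\to0$, we get \eqref{fuite} wherever $a$ is differentiable.
\end{demo}

\begin{prop}\label{prop-hf}
Assume \eqref{quasi} with $\mu_n\to+\infty$. If $N$ is large enough, then
$$\liminf_{n\to\infty}\int\gamma^n_{N/\mu_n}|u_n|^2>0~.$$
\end{prop}
\begin{demo}
We drop the index $n$, set $h=1/\mu$, $\ell=Nh$ and $D=-i\partial$, and sum over
repeated indices. We have
\begin{equation}\label{helm}
hD_j(K_{jk}\,hD_ku)-u=o_{L^2}(h)~,
\end{equation}
so that $\|hDu\|$ is bounded. Below, $o(\cdot)$ refers to $h\to0$ with $N\geq1$
fixed, whereas the constants in $\Oc(\cdot)$ do not depend on $N$.

\step{First step: the wave packet transform.}
For $\phi\in\Cc_c^\infty(B(0,1))$, set
$$\Tc_\phi f(x,\xi)=(2\pi h\ell)^{-d/2}\int e^{i\xi\cdot(x-y)/h}
\phi\Big(\frac{x-y}\ell\Big)f(y)\,dy~.$$
By Plancherel's formula,
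\begin{equation}\label{planch}
\int|\Tc_\phi f(x,\xi)|^2d\xi=
\ell^{-d}\int\Big|\phi\Big(\frac{x-y}\ell\Big)\Big|^2|f(y)|^2dy~.
\end{equation}
Fix $\phi$ with $\|\phi\|=1$, so that $\Tc_\phi$ is an isometry. It commutes
with $hD_{x_k}$. Let $U=\Tc_\phi u$ and $U_k=hD_{x_k}U=\Tc_\phi(hD_ku)$.
Differentiating the kernel, we find that, in $L^2(\RR^{2d})$,
\begin{equation}\label{Uk}
U_k-\xi_kU=-\frac iN\Tc_{\partial_k\phi}u=\Oc(1/N)~,\qquad
\partial_{\xi_m}U_k=iN\Tc_{z_m\phi(z)}(hD_ku)=\Oc(N)~.
\end{equation}
For $|x-y|\leq\ell$, we have $K(y)=K(x)-(x-y)_m\partial_mK(x)+o(\ell)$
uniformly. Applying \eqref{planch} to the remainder for each fixed $x$, we
obtain
$$\Tc_\phi(K_{jk}\,hD_ku)=K_{jk}(x)U_k+ih\,\partial_mK_{jk}(x)\,
\partial_{\xi_m}U_k+o_{L^2}(h)~.$$

\step{Second step: testing against Lipschitz symbols.}
Let $a(x,\xi)$ be real, bounded and Lipschitz. We apply $\Tc_\phi$ to
\eqref{helm}, multiply by $a\overline U$ and integrate by parts in $x$. This
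gives
$$\int a\big(K_{jk}U_k\overline{U_j}-|U|^2\big)
+ih\int\Big(\partial_{x_j}a\,K_{jk}U_k\overline U
+a\,\partial_mK_{jk}\,(\partial_{\xi_m}U_k)\overline{U_j}\Big)=o(h)~.$$
The first integral is real, and the second is bounded for fixed $N$. So the
first integral and the real part of the second are both $o(1)$. By symmetry of
$K$,
$$2\,\Re\int a\,\partial_mK_{jk}\,(\partial_{\xi_m}U_k)\overline{U_j}
=\int a\,\partial_mK_{jk}\,\partial_{\xi_m}(U_k\overline{U_j})
=-\int\partial_{\xi_m}a\,\partial_mK_{jk}\,U_k\overline{U_j}~.$$
We now replace $U_k$ by $\xi_kU$, using \eqref{Uk}, and get
\begin{equation}\label{transport}
\Big|\int a\,(g-1)|U|^2\Big|+\Big|\int(H\cdot\nabla a)|U|^2\Big|
=\Oc(1/N)+o(1)~,
\end{equation}
uniformly for $a$ in bounded subsets of $W^{1,\infty}(\RR^{2d})$.

\step{Third step: using the escape function.}
The choice $a=(g-1)/(g+1)$ in \eqref{transport} shows that
$\int q|U|^2=\Oc(1/N)+o(1)$. We then take for $a$ the function of Lemma
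\ref{lem-fuite} and integrate \eqref{fuite} against $|U|^2$:
$$\frac\alpha2\leq\int\gamma_r(x)|U|^2+\frac CN+o(1)~.$$
The error terms are uniform in $r$, so we may let $r\to0$. By \eqref{planch},
$\int\gamma|U|^2\leq C\int\gamma_\ell|u|^2$. It remains to fix
$N\geq4C/\alpha$.
\end{demo}

\section{Proof of Theorem \ref{th-main}: low frequencies}\label{sect-low}

We use the following consequence of the theorem of Garofalo and Lin \cite{GL},
according to which $|u|$ is locally a Muckenhoupt weight.

\begin{theorem}[Garofalo--Lin]\label{th-GL}
Let $K$ be symmetric, Lipschitz and uniformly positive in a ball of $\RR^n$,
$n\geq3$. A weak solution of $\Delta_Ku=0$ which vanishes on a set of positive
measure vanishes in the whole ball.
\end{theorem}

The same conclusion holds for $\Delta_Ku+\nu u=0$, with $\nu\in\RR$, in any
dimension. It suffices to consider $u(x)\cosh(\sqrt\nu\,s_1)$ as a function of
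$(x,s_1,s_2)$.

\begin{lemma}\label{lem-local}
For all $\Lambda\geq1$ and $\eta>0$ there is $C>0$ with the following property.
If $K$ is $\Lambda$-Lipschitz, $\Lambda^{-1}\leq K\leq\Lambda$,
$|\nu|\leq\Lambda$ and $0\leq\gamma\leq\Lambda$, then every $u\in H^2(\RR^d)$
satisfies
$$\int\gamma_1|u|^2\leq\eta\|u\|^2+C\int\gamma|u|^2+C\|(\Delta_K+\nu)u\|^2~.$$
\end{lemma}
\begin{demo}
Let $B_j=B(z,j)$. On $B_1$ we have $\gamma_1\leq|B_1|^{-1}\int_{B_2}\gamma$.
After integration in $z$ and a change of $\eta$, it is thus enough to prove
$$\int_{B_2}\gamma\cdot\int_{B_1}|u|^2\leq\eta\int_{B_3}|u|^2
+C\int_{B_3}\big(\gamma|u|^2+|(\Delta_K+\nu)u|^2\big)~.$$
If no $C$ works, there is a sequence of data with $z=0$ and
$\int_{B_3}|u|^2=1$, for which the last integral tends to $0$ and the left-hand
side is at least $\eta$. By Caccioppoli's inequality, $u$ is bounded in
$H^1(B_2)$. Along a subsequence, $u$ converges weakly in $H^1(B_2)$ and strongly
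in $L^2(B_2)$, $K$ and $\nu$ converge uniformly on $B_2$, and $\gamma$ converges
weakly-$*$. The limits satisfy $(\Delta_K+\nu)u=0$ and $\gamma u=0$ in $B_2$,
while neither $u$ nor $\gamma$ is zero there. This contradicts Theorem
\ref{th-GL}.
\end{demo}

To prove Proposition \ref{prop-moy}, we apply the lemma to $u_n(\ell_n\cdot)$,
$K(\ell_n\cdot)$, $\gamma^n(\ell_n\cdot)$ and $\nu=\ell_n^2(\mu_n^2-1)$. For
every $\eta>0$, we obtain
$$\int\gamma^n_{\ell_n}|u_n|^2\leq\eta+C\int\gamma^n|u_n|^2
+C\ell_n^4\|(\Delta_K-1+\mu_n^2)u_n\|^2=\eta+o(1)~.$$

Finally, suppose that $(\mu_n)$ is bounded. Every point $x$ is the origin of a
ray, and rays have bounded speed. By \eqref{unif}, $\gamma_{r_0}\geq\alpha$ at
some point of $B(x,CT)$. With $L=CT+r_0$, we deduce that
$\gamma_L\geq\alpha(r_0/L)^d$ everywhere. This contradicts Proposition
\ref{prop-moy} with $\ell_n=L$, and the proof of Theorem \ref{th-main} is
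complete.

\section{Proof of Theorem \ref{th-contre}}\label{sect-contre}

\subsection{A model on the circle}
Let $\TT=\RR/2\pi\ZZ$, with its normalised measure, and let $e_k(y)=e^{iky}$. We
consider
\begin{equation}\label{schro}
i\partial_tv+\partial_y^2v=W(t,y)v~.
\end{equation}
A \emph{potential} is a real function $W\in L^\infty_t\Cc^2_y$. We write
$S(t)=e^{it\partial_y^2}$, so that $S(2\pi)=Id$. For $N\geq1$, we set
$$\|f\|_{(N)}=\sum_{k\in\ZZ}(1+|k|/N)^6|\hat f(k)|~.$$
These norms are preserved by $S(t)$. A \emph{state} is a function $f$ with
$\|f\|=1$ and $\|f\|_{(1)}<\infty$. We say that $W$ \emph{steers} $f$ to
$\tilde f$ on a time interval if the solution of \eqref{schro} which starts at
$f$ ends at $\tilde f$. The next result is proved in the Appendix. Its point is
that the cost is only a power of the control time.

\begin{prop}\label{prop-control}
For every $R\geq1$ there is $c>0$ with the following property. Let
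$0<\tau\leq2\pi$, and let $a$, $b$ be states with $\|b\|_{(1)}\leq R$ and
$\|a-b\|_{(1)}\leq c\tau^6$. Then some potential steers $a$ to $S(\tau)b$ on
$[0,\tau]$ and satisfies
$$\|W\|_{L^\infty\Cc^2}\leq c^{-1/2}\tau^{-3}\|a-b\|_{(1)}^{1/2}\leq1~.$$
\end{prop}

The set of states is path connected. Applying the proposition with $\tau=2\pi$
along a fine subdivision of a path, we see that any state can be steered to any
other one in finite time.

The classical equation associated with \eqref{schro} is
$\ddot y=-2\partial_yW$. We now construct an observation which detects all its
solutions, but misses one solution of \eqref{schro}.

\begin{prop}\label{prop-modele}
There exist $T_1,\kappa>0$, a potential $W$, a solution $v\in\Cc^0_tL^2_y$ of
\eqref{schro} with $\|v(t)\|=1$, and $\Gamma\in L^\infty_t\Cc^0_y$ with
$0\leq\Gamma\leq1$, all three $T_1$-periodic in time, such that $\Gamma v=0$
and, for every $y\in\Cc^2([0,T_1],\RR)$,
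\begin{equation}\label{classique}
\int_0^{T_1}|\ddot y+2\partial_yW(t,y)|\,dt\leq1\quad\Longrightarrow\quad
\int_0^{T_1}\Gamma(t,y(t))\,dt\geq2\kappa~.
\end{equation}
\end{prop}
\begin{demo}
\step{First step: a solution which is localised for a Cantor set of times.}
Let $\tau_n=2^{-n}+4^{-n}$. For a large integer $n_0$, let $F$ be the set of the
sums $t=\sum_{n\geq n_0}\omega_n\tau_n$ with digits $\omega_n\in\{0,1\}$. Since
$\tau_n-\sum_{j>n}\tau_j=\frac234^{-n}$, the set $F$ is a Cantor set of measure
$2^{1-n_0}>0$. If the digits of $t,t'\in F$ first differ at rank $n$, then
$|t-t'|\geq\frac234^{-n}$.

Take a Gevrey function $\psi$ supported in $[-1,1]\subset\TT$, with $\|\psi\|=1$
and $|\hat\psi(k)|\leq Ce^{-\sqrt{|k|}}$. Let
$P(s)=\sum_{j=0}^{12}(-is)^j/j!$, so that $|e^{is}P(s)-1|\leq|s|^{13}$ for real
$s$. For $t\in F$, we set
$$\psi_t=\prod_{n\geq n_0}P(-\omega_n\tau_n\partial_y^2)\,\psi~.$$
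We have $\prod_{n\geq0}(1+(\tau_nk^2)^{13})\leq e^{C\log^2(2+|k|)}$, a growth
which is absorbed by the decay of $\hat\psi$. So the product converges for
$\|\cdot\|_{(1)}$. The partial products are differential operators, hence
$\psi_t$ is supported in $[-1,1]$. Moreover, $S(-t)\psi_t$ is obtained from
$\psi$ by the Fourier multiplier
$\prod_ne^{i\omega_n\tau_nk^2}P(\omega_n\tau_nk^2)$. If the digits of $t$ and
$t'$ first differ at rank $n$, the two multipliers differ by at most
$C2^{-13n}k^{26}e^{C\log^2(2+|k|)}$.

Since $\psi_0=\psi$, we have $\|\psi_t\|\geq1/2$ when $n_0$ is large. The states
$a(t)=S(-t)\psi_t/\|\psi_t\|$ then satisfy, with constants independent of $n_0$,
\begin{equation}\label{plat}
\|a(t)\|_{(1)}\leq R~,\qquad
\|a(t)-a(t')\|_{(1)}\leq C2^{-13n}\leq C'2^{-n_0}|t-t'|^6~.
\end{equation}
We fix $n_0$ with $C'2^{-n_0}\leq c$. On each gap $(t,t')$ of $F$, Proposition
\ref{prop-control} provides a potential of norm at most $1$ which steers
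$S(t)a(t)$ to $S(t')a(t')$. This defines $W_0$ and $v_0$ on the gaps. On $F$, we
set $W_0=0$ and $v_0(t)=S(t)a(t)$.

The map $t\mapsto S(-t)v_0(t)\in L^2$ is $1$-Lipschitz on the closure of each
gap. By \eqref{plat}, it is Lipschitz on the convex hull of $F$, and its
derivative vanishes almost everywhere on $F$. Therefore $v_0$ solves
\eqref{schro} with potential $W_0$ on this whole interval.

We extend $v_0$ by steering the constant $1$ to its initial state, and its final
state back to $1$. We then wait with $W_0=0$. After a translation of $F$, we
have a potential $W_0$ on $[0,T_0]$, with $T_0\in2\pi\NN$, and a solution such
that
\begin{equation}\label{boucle}
v_0(0)=v_0(T_0)=1~,\qquad\operatorname{supp}v_0(t)\subset[-1,1]
\quad\text{for }t\in F~.
\end{equation}

\step{Second step: fast particles are observed.}
Let $\beta\in\Cc^\infty(\TT,[0,1])$ vanish on $[-1,1]$ and have mean
$\bar\beta>0$. Set $\kappa=|F|\bar\beta/4$ and
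$C_0=1+2T_0\|\partial_yW_0\|_\infty$. We claim that there is $V_0$ such that
\begin{equation}\label{rapide}
\int_0^{T_0}|\ddot y|\leq C_0\quad\text{and}\quad|\dot y(0)|\geq V_0
\quad\Longrightarrow\quad\int_F\beta(y(t))\,dt\geq2\kappa~.
\end{equation}
Choose $\theta\in\Cc^1_c(0,T_0)$ with $\|\theta-\Un_F\|_{L^1}\leq\kappa$, and a
periodic primitive $\beta_1$ of $\beta-\bar\beta$. Since
$|\dot y|\geq V_0-C_0$, the integral
$$\int\theta\,(\beta(y)-\bar\beta)\,dt
=-\int\beta_1(y)\,\frac d{dt}\Big(\frac\theta{\dot y}\Big)dt$$
has modulus at most $\kappa$ when $V_0$ is large. Thus
$|\int_F\beta(y)-4\kappa|\leq2\kappa$, which proves \eqref{rapide}.

\step{Third step: accelerating the wave but not the particles.}
Let $\sigma\in2\pi\NN$ be large. We use Lemma \ref{lem-pulse} of the Appendix,
with $N=1$ and $f=\frac\pi2e_0$. It shows that
$W=\frac\pi\sigma\cos(2y-4t)$ steers $1$ to $-ie_2+\Oc(1/\sigma)$ on
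$[0,\sigma]$, the error being measured by $\|\cdot\|_{(1)}$. By Proposition
\ref{prop-control}, we can remove the error in time $2\pi$ with a potential of
norm $\Oc(\sigma^{-1/2})$. Let $W_1$ be the resulting potential, which steers
$1$ to $-ie_2$.

Let $y$ be any $\Cc^2$ curve and $e=\ddot y+2\partial_yW_1(t,y)$. On
$[0,\sigma]$, the function
$$E=\big((\dot y-2)^2+4W_1(t,y)+8\pi/\sigma\big)^{1/2}$$
satisfies $E\dot E=(\dot y-2)e$ and
$0\leq E-|\dot y-2|\leq C\sigma^{-1/2}$. Hence the oscillation of $|\dot y-2|$
is at most $C\sigma^{-1/2}+\int|e|$. By continuity, the oscillation of $\dot y$
is at most twice as large. We can thus fix $\sigma$ so that $\dot y$ changes by
at most $1+2\int|e|$ on the whole of $[0,\sigma+2\pi]$.

Now rescale by an integer $m\geq1$. The potential $m^2W_1(m^2t,my)$ steers $1$
to $-ie_{2m}$, a wave of group velocity $4m$. Meanwhile, it changes the velocity
of a curve by at most $m+2\int|e|$, where $e$ is now the error in the rescaled
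classical equation.

\step{Fourth step: the periodic solution.}
Fix $m$ with $3m\geq2V_0+C_0+2$. A period consists of four stages. In each of
them, $t$ is counted from the beginning of the stage.
\begin{enum2}
\item We take $W=W_0$, $v=v_0$ and $\Gamma=\Un_F(t)\beta(y)$.
\item We steer $1$ to $-ie_{2m}$ as in the third step, with $\Gamma=0$.
\item We take the Galilean transform of the first stage:
$W=W_0(t,y-4mt)$, $v=-ie^{2imy-4im^2t}v_0(t,y-4mt)$ and
$\Gamma=\Un_F(t)\beta(y-4mt)$.
\item We steer $-ie_{2m}$ back to $1$ by any potential, with $\Gamma=0$.
\end{enum2}
By \eqref{boucle}, $\Gamma v=0$. Let $y$ satisfy the hypothesis of
\eqref{classique}. If $|\dot y(0)|\geq V_0$, we apply \eqref{rapide} during the
first stage. Otherwise, $|\dot y|\leq V_0+C_0+m+2$ when the third stage begins.
At that time $|\dot y-4m|\geq V_0$, and we apply \eqref{rapide} to $y(t)-4mt$.
\end{demo}

\subsection{Construction of the metric and of the damping}

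\step{First step: definitions.}
Let $W_n$, $v_n$ and $\Gamma_n$ be mollifications of $W$, $v$ and $\Gamma$ in
$(t,y)$, at scales tending to $0$. The $W_n$ are bounded in
$L^\infty_t\Cc^2_y$. On a period, $W_n\to W$ in $L^2_t\Cc^1_y$,
$\Gamma_n\to\Gamma$ in $L^1_t\Cc^0_y$ and $v_n\to v$ in $\Cc^0_tL^2_y$. Hence
\begin{equation}\label{approx}
\int_0^{T_1}\!\!\int_\TT\Big(|(i\partial_t+\partial_y^2-W_n)v_n|^2
+\Gamma_n|v_n|^2\Big)\longrightarrow0~.
\end{equation}
After discarding the first terms, we also have
\begin{equation}\label{classique-n}
\int_0^{T_1}|\ddot y+2\partial_yW_n(t,y)|\,dt\leq\frac12
\quad\Longrightarrow\quad\int_0^{T_1}\Gamma_n(t,y(t))\,dt\geq\kappa~.
\end{equation}

Write $x=(x_1,x')$ and take disjoint balls $B(c_n,2s_n)\subset\RR^{d-1}$. For
the smooth example, we choose $c_n=(n,0,\dots,0)$ and $s_n=1/8$. For the
periodic one, we choose $c_n=(2^{-n},0,\dots,0)$ and $s_n=2^{-n}/8$ for
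$n\geq2$, and we repeat the construction $\ZZ^{d-1}$-periodically in $x'$. In
the $n$-th \emph{tube} $\{|x'-c_n|<2s_n\}$, we use the variables
$$t=x_1/2~,\qquad Y=\sqrt{\mu_n}\,(x'-c_n)~,\qquad
y=\text{the first coordinate of }Y~.$$
Let $\chi:\RR^{d-1}\to[0,1]$ be smooth, equal to $1$ on $B(0,1)$ and compactly
supported in $B(0,2)$. In the $n$-th tube, we set
$$w=\mu_n^{-1}W_n(t,y)\,\chi\Big(\frac{x'-c_n}{s_n}\Big)~,\qquad
\gamma=1-(1-\Gamma_n(t,y))\,\chi(Y/R_n)~.$$
Outside the tubes, $w=0$ and $\gamma=1$. The metric is
$$K=\operatorname{diag}(e^w,e^{-w},1,\dots,1)~.$$
For each $n$, we will take first $R_n$ large and then $\mu_n$ large. The
\emph{core} of the tube is the set $\{|x'-c_n|\leq r_n\}$, where
$r_n=2R_n\mu_n^{-1/2}$. We have $\gamma\geq\Gamma_n$ in the tube and $\gamma=1$
outside the cores.

If $\mu_n$ is large, then in the $n$-th tube
$$|w|\leq C\mu_n^{-1}~,\qquad|\nabla w|\leq C\mu_n^{-1/2}~,\qquad
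|\nabla^2w|\leq C~,$$
with $C$ independent of $n$. So $K\in W^{2,\infty}$. In the smooth example, $K$
and $\gamma$ are $\Cc^\infty$. In the periodic one, we require $r_n/s_n\to0$, so
that the cores have density zero on the lines where they accumulate. In both
cases $\gamma_r\to\gamma$ everywhere, and $\langle\gamma\rangle_T$ is the
ordinary mean value.

\step{Second step: quasimodes.}
Fix a non-zero $\chi_0\in\Cc^\infty_c(\RR)$ and set
$$u_n=e^{i\mu_nx_1}f_n(t,Y)~,\qquad
f_n=v_n(t,y)\,\chi(2Y/R_n)\,\chi_0(t/R_n)~.$$
On the support of $u_n$, we have $\gamma=\Gamma_n$ and $w=W_n/\mu_n$. For fixed
$n$ and $R_n$, expanding $e^{\pm w}$ gives
$$\mu_n^{-1}e^{-i\mu_nx_1}(\Delta_K-1+\mu_n^2)u_n
=(i\partial_t+\Delta_Y-W_n)f_n+\Oc(\mu_n^{-1})~.$$
For fixed $n$ and $R_n\to\infty$, the derivatives of the cut-offs are
negligible. So the quotient
$$\int\Big(|(i\partial_t+\Delta_Y-W_n)f_n|^2+\Gamma_n|f_n|^2\Big)
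\Big/\int|f_n|^2$$
converges to the same quotient for $v_n$ over a period. The latter tends to $0$
by \eqref{approx}. Thus, if $R_n$ and then $\mu_n$ are large enough,
$u_n/\|u_n\|$ satisfies \eqref{quasi}. By Lemma \ref{lem-quasi}, \eqref{decay}
fails. For a contraction semigroup, this means that $\|e^{At}\|_{\Lc(X)}=1$ for
all $t$. To get quasimodes on the torus, we omit $\chi_0$ and take
$\mu_nT_1\in\pi\NN$.

\step{Third step: geometric control.}
Consider a ray of length $T=3T_1+2$. We call its parameter $s$, and dots now
stand for $d/ds$. The equations are
$$\dot x=2K\xi~,\qquad\dot\xi=-(e^w\xi_1^2-e^{-w}\xi_2^2)\nabla w~.$$
In particular, $|\ddot x|\leq C\mu_n^{-1/2}$ in the $n$-th tube.

Suppose first that, for some $n$ and some $s\in[0,1]$, the ray is in the $n$-th
core with $|\dot x'|\leq\mu_n^{-1/4}$. If $\mu_n$ is large, then
$|\dot x'|\leq2\mu_n^{-1/4}$ and $|x'-c_n|<s_n$ on all of $[0,T]$. Since $g=1$,
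we deduce that
\begin{gather*}
\dot t=\pm1+\Oc(\mu_n^{-1/2})~,\qquad\ddot t=\Oc(\mu_n^{-1/2})~,\\
\dot y=\Oc(\mu_n^{1/4})~,\qquad\ddot y=-2\partial_yW_n+\Oc(\mu_n^{-1/4})~.
\end{gather*}
So $t$ can be used as a parameter, and it covers an interval $[jT_1,(j+1)T_1]$
with $j\in\ZZ$. Moreover,
$$\frac{d^2y}{dt^2}=\frac{\ddot y}{\dot t^2}-\frac{\dot y\,\ddot t}{\dot t^3}
=-2\partial_yW_n+\Oc(\mu_n^{-1/4})~.$$
By \eqref{classique-n}, we get $\int_0^T\gamma(x(s))ds\geq\kappa/2$.

Suppose now that this never happens. Let $s_0\in[0,1]$ be a time at which the
ray is in a core, say the $n$-th, so that $V=|\dot x'(s_0)|>\mu_n^{-1/4}$. Let
$I=[s_0,s_0+6r_n/V]$. If $\mu_n$ is large, then $I\subset[0,2]$, the ray stays
in the tube during $I$, and $\dot x'$ changes by less than $V/3$. During the
second half of $I$, we thus have $|x'-x'(s_0)|>2r_n$. The ray is then outside
the core and $\gamma=1$. So the mean of $\gamma(x(s))$ on $I$ is at least $1/2$.
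By the maximal inequality, the set of such times $s_0$ has measure at most
$4\int_0^2\gamma(x(s))ds$. At the other times of $[0,1]$, we have $\gamma=1$.
Hence $\int_0^2\gamma(x(s))ds\geq1/5$.

This proves (GCC). Finally, replacing $K(x)$ and $\gamma(x)$ by $K(\eta x)$ and
$\gamma(\eta x)$ preserves both (GCC) and the existence of quasimodes with
$\mu_n\to\infty$. If $\eta$ is small and all the $\mu_n$ are large, we obtain
$\|K-Id\|_{W^{2,\infty}}\leq\delta$. Theorem \ref{th-contre} is proved.

\section{Applications to deformed dampings}\label{sect-appli}

In this section $K=Id$. Let $\Dc$ be the set of diffeomorphisms
$\Phi=Id+\varphi$, where $\varphi$ is bounded, $\nabla\varphi$ is uniformly
continuous and $\|\nabla\varphi\|_\infty<1$. With the $W^{1,\infty}$ distance,
$\Dc$ is an open subset of an affine Banach space.

\begin{theorem}
Let $\gamma$ be any damping.
\begin{enum2}
\item {\rm(RGCC)} holds if and only if the dampings $\gamma\circ\Phi$ satisfy
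\eqref{decay}, with the same constants, for all $\Phi\in\Dc$ close to $Id$.
\item For all $\Phi$ in a residual subset of $\Dc$, the damping
$\gamma\circ\Phi$ satisfies \eqref{decay} if and only if it satisfies
{\rm(GCC)}.
\end{enum2}
\end{theorem}
\begin{demo}
Translates of rays are rays. By the argument which gave \eqref{unif}, (GCC) with
constants $(T,\alpha)$ has two equivalent forms. The first is that
$\int_0^T\gamma(y+2t\theta)dt\geq\alpha T$ for every unit vector $\theta$ and
almost every $y$. The second is the same inequality for $\gamma_r$, for all
$\theta$, $y$ and $r$. We make three observations.

(a) \emph{Uniform decay on a bounded set of dampings implies {\rm(GCC)} with
uniform constants.} This is well known, see \cite{BG,GJM}. If it fails, then for
each $n$, in suitable coordinates, one of the dampings satisfies
$\int_0^{2n}\gamma(x_1,x')dx_1\leq2$ for all $x'$ in a set $F$ of finite
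positive measure. Take a non-zero $\chi\in\Cc_c^\infty(0,2)$, then
$f\in\Cc^\infty_c$ close to $\Un_F$ in $L^2$, then $\mu$ large. The normalised
functions $e^{i\mu x_1}\chi(x_1/n)f(x')$ satisfy \eqref{quasi}.

(b) \emph{If $\gamma$ satisfies {\rm(RGCC)}, so does $\gamma\circ\Phi$ for $\Phi$
close to $Id$, with constants $(T,\alpha,\eps/2)$.} Indeed, if $(x,\xi)$ is an
$\eps/2$-ray, then $(\Phi(x+y),\xi)$ is an $\eps$-ray for every $y$. Since
$\Phi^{-1}$ preserves null sets, we conclude as for \eqref{unif}.

(c) \emph{If $\gamma\circ\Phi$ satisfies {\rm(GCC)} with constants $(T,\alpha)$
for all $\Phi$ close to $Id$, then $\gamma$ satisfies {\rm(RGCC)}.} Along an
$\eps$-ray, $x(t)=x_0+2t\theta+z(t)$ with $|\theta|=1$ and
$|z|+|\dot z|\leq C\eps$. We bound $\int_0^T\gamma_r(x(t))dt$ from below for
small $r$ and $\eps$. As $\gamma_r$ is continuous, we may assume that $z$
extends to a function of $\Cc_c^\infty(\RR)$ with the same type of bound. For
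$|y|\leq r$, we use the hypothesis with $\Phi(x)=x+y+z((x-x_0)\cdot\theta/2)$.
It gives $\int_0^T\gamma(x(t)+y+y')dt\geq\alpha T$ for almost every
$y'\perp\theta$. We average in $y$ and let $y'\to0$ to get
$\int_0^T\gamma_r(x(t))dt\geq\alpha T$.

Assertion i) follows from (a), (b), (c) and Theorem \ref{th-main}. For ii), let
$\Dc_n$ be the set of $\Phi$ such that $\gamma\circ\Phi$ satisfies (GCC) with
constants $(n,1/n)$. It is closed, because $\Phi\mapsto\gamma\circ\Phi$ is
continuous with values in $L^1_{\rm loc}$. So $\bigcup_n\partial\Dc_n$ is
meagre. If $\Phi$ is outside this set and $\gamma\circ\Phi$ satisfies (GCC),
then $\Phi$ is interior to some $\Dc_n$. Since $\Phi\circ\Psi\to\Phi$ in $\Dc$
as $\Psi\to Id$, observation (c) shows that $\gamma\circ\Phi$ satisfies (RGCC).
Theorem \ref{th-main} then gives \eqref{decay}. The converse is (a).
\end{demo}

\appendix
\section{Appendix: control of the Schr\"odinger equation at polynomial cost}

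We prove Proposition \ref{prop-control}. We combine two standard ideas of
control theory: averaging of resonant pulses (see \cite{Chambrion}) and motion
along a commutator (see \cite{Coron}).

If $v$ solves \eqref{schro}, then $\tilde v=S(-t)v$ solves
$i\partial_t\tilde v=G(t)\tilde v$, where $G(t)=S(-t)W(t)S(t)$. By
\emph{propagator}, we mean the propagator of this last equation. For an integer
$N\geq1$ and a trigonometric polynomial $f$ of degree at most $N$, we introduce
the self-adjoint operator
$$M_f=\langle\,\cdot\,,f\rangle e_{2N}+\langle\,\cdot\,,e_{2N}\rangle f~.$$
The operator norm associated with $\|\cdot\|_{(N)}$ is denoted in the same way.

\begin{lemma}[Resonant pulses]\label{lem-pulse}
Assume that $\|f\|_{(N)}\leq2$ and let $J$ be an interval of length
$\sigma\geq2\pi/N$. For $|k|\leq N$, set $n=2N-k$. Let $J_k$ be the longest
initial subinterval of $J$ whose length is a multiple of $\pi/n$. Then the
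potential
$$W=\sum_{|k|\leq N}\frac{\Un_{J_k}(t)}{|J_k|}\,
2\,\Re\Big(\overline{\hat f(k)}\,e^{iny-i(4N^2-k^2)t}\Big)$$
and its propagator $\Uc$ over $J$ satisfy, with an absolute constant $C$,
$$\|W\|_{L^\infty\Cc^2}\leq\frac{CN^2}\sigma\|f\|_{(N)}~,\qquad
\|\Uc-e^{-iM_f}\|_{(N)}\leq\frac C{N\sigma}\|f\|_{(N)}^2~.$$
\end{lemma}
\begin{demo}
We have $N\leq n\leq3N$ and $|J_k|\geq\sigma-\pi/N\geq\sigma/2$, which gives the
first bound. Multiplication by $e_{\pm n}$ has norm at most $4^6$, so
$\|G(t)\|_{(N)}\leq C\|f\|_{(N)}/\sigma$. Next,
$$S(-t)\,e^{iny-i(4N^2-k^2)t}\,S(t)\,e_j=e^{2in(j-k)t}e_{j+n}~.$$
For $j=k$, the coefficient equals $1$ and $e_{j+n}=e_{2N}$. For $j\neq k$, it
has mean zero on $J_k$, and its integral on any interval has modulus at most
$1/n$. The conjugate term of $W$ gives the adjoint operator. Let
$J=[t_0,t_0+\sigma]$ and
$$Q(s)=\int_0^s\big(G(t_0+s')-M_f/\sigma\big)\,ds'~.$$
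The previous remarks show that $Q(0)=Q(\sigma)=0$ and that
$\|Q(s)\|_{(N)}\leq C\|f\|_{(N)}/(N\sigma)$. If $\Uc(s)$ is the propagator from
$t_0$ to $t_0+s$, then
$$e^{iM_f}\Uc-Id=-i\int_0^\sigma e^{isM_f/\sigma}\,Q'(s)\,\Uc(s)\,ds~,$$
where integrals and derivatives are taken in the strong sense. The two outer
factors are bounded, with derivatives $\Oc(\|f\|_{(N)}/\sigma)$. An integration
by parts gives the second bound.
\end{demo}

\begin{lemma}[One correction]\label{lem-corr}
For every $R\geq1$ there is $C$ such that the following holds for all large
integers $L$. Let $N\geq L$ be an integer, let $0<\eta\leq L^{-6}$, and let $a$,
$b$ be states with $\|b\|_{(1)}\leq R$ and $\|b-a\|_{(N/L)}\leq\eta^2$. On any
interval of length $4\sigma$, with $N\sigma\geq L^6$, there is a potential with
propagator $\Uc$ such that
$$\|W\|_{L^\infty\Cc^2}\leq CN^2\eta/\sigma~,\qquad
\|b-\Uc a\|_{(N)}\leq CL^{-6}\eta^2~.$$
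\end{lemma}
\begin{demo}
All errors are measured by $\|\cdot\|_{(N)}$, with constants depending only on
$R$. Let $\Pi$ be the projection on the frequencies $|k|\leq N$. Comparing the
weights for $|k|>N$, we see that
\begin{equation}\label{queue}
\|f-\Pi f\|_{(N)}\leq(2/L)^6\|f\|_{(N/L)}~.
\end{equation}
Set
$$z=b-a~,\qquad\zeta=z-\tfrac12\langle z,b\rangle b~,\qquad
f_1=\eta\,\Pi b~,\qquad f_2=\eta^{-1}\Pi\zeta~.$$
Both $f_1$ and $f_2$ are $\Oc(\eta)$. Write $M_j=M_{f_j}$. We apply Lemma
\ref{lem-pulse} on four consecutive intervals of length $\sigma$, with $f_2$,
$f_1$, $-f_2$ and $-f_1$ in this order. The potential satisfies the required
bound, and
$$\Uc=e^{iM_1}e^{iM_2}e^{-iM_1}e^{-iM_2}+\Oc(L^{-6}\eta^2)
=Id+[M_2,M_1]+\Oc(L^{-6}\eta^2)~,$$
because $\eta^3\leq L^{-6}\eta^2$. By \eqref{queue}, $a=\Pi b+\Oc(L^{-6})$.
Since $\Pi b$, $f_1$ and $f_2$ are orthogonal to $e_{2N}$,
$$[M_2,M_1]\Pi b=\langle\Pi b,f_1\rangle f_2-\langle\Pi b,f_2\rangle f_1
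=\zeta-\langle b,\zeta\rangle b+\Oc(L^{-6}\eta^2)~,$$
where we used \eqref{queue} again. Finally,
$\zeta-\langle b,\zeta\rangle b=z-(\Re\langle z,b\rangle)b$, and
$\|a\|=\|b\|$ gives $\Re\langle z,b\rangle=\|z\|^2/2=\Oc(\eta^4)$. Hence
$\Uc a=a+z+\Oc(L^{-6}\eta^2)$.
\end{demo}

We can now prove Proposition \ref{prop-control}. We may assume that $a\neq b$.
Fix $L\geq2$ so large that Lemma \ref{lem-corr} applies and
$CL^{-6}\leq(4L^2)^{-2}$. For $j\geq0$, set
$$\sigma_j=2^{-j}\tau/8~,\qquad N_j=L^j\lceil8L^6/\tau\rceil~,\qquad
\eta_j=(4L^2)^{-j}\|a-b\|_{(1)}^{1/2}~.$$
Then $\sum4\sigma_j=\tau$, $N_j\geq L$ and $N_j\sigma_j\geq L^6$. If $c$ is
small, we also have $\eta_j\leq L^{-6}$. Starting from $a_0=a$, we apply Lemma
\ref{lem-corr} on consecutive intervals of lengths $4\sigma_j$. By induction,
the state $a_j$ reached after $j$ steps satisfies
$\|b-a_j\|_{(N_j/L)}\leq\eta_j^2$. The successive potentials are bounded by
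$$CN_j^2\eta_j/\sigma_j\leq C'\tau^{-3}\|a-b\|_{(1)}^{1/2}~.$$
So they form a potential on $[0,\tau]$, which has the announced norm if
$c\leq C'^{-2}$. The corresponding solution is continuous in $L^2$, and
$a_j\to b$. Therefore $\tilde v(\tau)=b$, that is $v(\tau)=S(\tau)b$.
\hfill$\square$

\end{document}
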